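\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage{hyperref}
\usepackage{parskip}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hsp}{\mathcal{H}}
\newcommand{\Ksp}{\mathcal{K}}
\newcommand{\Ww}{\mathcal{W}}
\newcommand{\Vv}{\hat{\mathcal{V}}}
\newcommand{\cop}{\mathrm{cop}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\vNtimes}{\bar{\otimes}}

\title{Triality and cocycles for $I$-factorial quantum torsors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
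\maketitle

\begin{abstract}\noindent De Commer showed that a quantum torsor which is a type $I$-factor is also a torsor for the dual quantum group, and that this duality is an involution. We prove that duality and reflection together generate an action of the symmetric group on three letters. They therefore produce at most six quantum groups, and this bound is attained. For an arbitrary quantum torsor we compute the crossed product and the integrable part of the adjoint action, and obtain the converse of the duality theorem. We then prove that every quantum torsor for a locally compact group comes from a dual unitary $2$-cocycle. For groups the duality is thus a bijection between cocycles, which answers a question of Bieliavsky, Gayral, Neshveyev and Tuset. An example shows that this last statement fails for quantum groups.
\end{abstract}

\section*{Introduction}

A \emph{quantum torsor}, or \emph{Galois object}, for a locally compact quantum group \cite{KV00,KV03} is a von Neumann algebra $N$ with an ergodic and integrable coaction $\alpha$ whose crossed product is a type $I$-factor \cite{DeC11}. Every unitary $2$-cocycle on the dual quantum group gives such a torsor, and the torsors obtained in this way are called \emph{cleft}. Two further coactions on $N$ can be built from $\alpha$. The \emph{reflection} of $\alpha$ makes $N$ into a torsor for a deformed quantum group, and the \emph{adjoint coaction} $\Ad_{\alpha}$ is a coaction of the dual quantum group.

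The main theorem of De Commer's paper \cite{DeC16}, published in \cite{DeC18}, concerns \emph{$I$-factorial} torsors, those for which $N$ is a type $I$-factor. It states that $(N,\Ad_{\alpha})$ is then again a torsor, and that $\Ad_{\Ad_{\alpha}}=\alpha$. This is the analytic counterpart of a duality for non-degenerate twists of finite-dimensional Hopf algebras \cite[Section 5]{AEGN02}. We strengthen De Commer's theorem in three directions.

\begin{itemize}
\item \emph{Arbitrary torsors.} Without any hypothesis on $N$, the crossed product by $\Ad_{\alpha}$ is $N\vNtimes N'$, the dual coaction is a copy of $\alpha$ on the second leg, and the integrable elements span a dense subspace of the atomic part of $N$ (Theorem \ref{TheoAdj}). In particular $(N,\Ad_{\alpha})$ is a torsor \emph{if and only if} $N$ is a type $I$-factor.

\item \emph{Triality.} The relation between duality and reflection is left open in \cite[Section 5]{DeC16}, where it is pointed out that alternating them might give infinitely many quantum groups. We show that the two operations satisfy the braid relation, so that the duality extends to an action of the symmetric group $\mathfrak{S}_3$ (Theorem \ref{TheoTriality}). At most six quantum groups arise, and they can be pairwise non-isomorphic.

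\item \emph{Cocycles.} For a second countable locally compact group $G$, Bieliavsky, Gayral, Neshveyev and Tuset deduced from De Commer's theorem an injection
\[H^2_{\mathrm{I}}(\hat{G};\T)\rightarrow H^2_{\mathrm{I}}(G;\T)\]
between the sets of cohomology classes whose twisted von Neumann algebras are type $I$-factors, and asked whether it is onto \cite[after Corollary 2.8]{BGNT21}. They showed that the trivial class is in the image when it belongs to $H^2_{\mathrm{I}}(G;\T)$ \cite[Theorem 2.13]{BGNT21}. For general classes the required equivariant quantization map is still an assumption in \cite{BGNT26}. We prove that the injection is always onto. In fact \emph{every} torsor for \emph{every} locally compact group is cleft (Theorem \ref{TheoCleft}), which for compact groups is due to Wassermann and Landstad \cite{Was88,Lan92}. For quantum groups, on the other hand, the dual of a cleft $I$-factorial torsor need not be cleft (Theorem \ref{TheoCounter}).
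\end{itemize}

We rely on the general theory of Galois objects from \cite{DeC11,DeC16}, but not on the duality theorem itself, of which we obtain a short new proof.

The paper is organized as follows.

The \emph{first} and \emph{second sections} fix conventions and state the known results that we use. The \emph{third section} treats the adjoint coaction of a general Galois object. In the \emph{fourth section} we prove the triality theorem, and deduce that reflecting a locally compact group across a $I$-factorial torsor always gives a self-dual quantum group. The \emph{fifth section} is about cleftness. In the \emph{sixth section} we use Heisenberg doubles to show that our results are sharp.

\emph{Notation}

Our conventions are those of \cite{DeC16}. Scalar products are linear in the second variable, $\omega_{\xi,\eta}=\langle \xi,\,\cdot\,\eta\rangle$ and $\omega_{\xi}=\omega_{\xi,\xi}$. We put $\overline{\omega}(x)=\overline{\omega(x^*)}$. The flip is written $\Sigma$ on Hilbert spaces and $\varsigma$ on algebras, and we use leg numbering also for operators between different Hilbert spaces. A von Neumann algebra $N$ acts on its standard form $L^2(N)$, with modular conjugation $J_N$, and has center $Z(N)$. For a normal semi-finite faithful (nsf) weight $\varphi$ we write $\mathscr{N}_{\varphi}=\{x\mid \varphi(x^*x)<\infty\}$. Density in spaces of operators refers to the $\sigma$-weak topology. No separability is assumed unless stated.

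\section{Quantum group von Neumann algebras}

A \emph{quantum group von Neumann algebra} \cite{KV03} is a von Neumann algebra $M$ with a coassociative unital normal $*$-homomorphism $\Delta: M\rightarrow M\vNtimes M$ and nsf weights $\varphi,\psi$ satisfying
\[\varphi((\omega\otimes\id)\Delta(x))=\varphi(x),\qquad \psi((\id\otimes\omega)\Delta(x))=\psi(x)\]
for $x\in M^+$ and normal states $\omega$. Let $\Lambda$ be the GNS-map of $\varphi$ and $J=J_M$. The left regular corepresentation is the unitary $W$ given by
\[(\omega\otimes\id)(W^*)\Lambda(x)=\Lambda((\omega\otimes\id)\Delta(x)).\]
It satisfies $W_{12}W_{13}W_{23}=W_{23}W_{12}$. Its second leg generates the dual $\hat{M}$, which is in standard form on $L^2(M)$ and whose data we mark with a hat. One has
\[\hat{\Delta}(y)=\Sigma W(y\otimes 1)W^*\Sigma,\qquad \hat{W}=\Sigma W^*\Sigma,\qquad J\hat{M}J=\hat{M},\]
and the dual of $\hat{M}$ is $M$. Furthermore $J\hat{J}=\nu^{-i/4}\hat{J}J$, where the scaling constant $\nu$ equals $1$ if $\varphi$ is a trace.

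We write $M^{\cop}=(M,\varsigma\Delta)$, and give $M'$ the coproduct $\Delta'(JxJ)=(J\otimes J)\Delta(x)(J\otimes J)$. Then $M^{\cop}\cong M'$, and the dual of $M^{\cop}$ is $\hat{M}'$. The left regular corepresentation of $\hat{M}'$ is the right regular corepresentation $V\in \hat{M}'\vNtimes M$ of $M$.

One calls $M$ \emph{coamenable} \cite{BT03} if its counit is bounded, that is, if
\begin{equation}\label{EqCoam}
|\omega(1)|\leq \|(\id\otimes\omega)(W)\|,\qquad \omega\in\hat{M}_*.
\end{equation}
This holds for $M=L^{\infty}(G)$ with $G$ any locally compact group, because $(\id\otimes\omega)(W)$ is then the continuous function $g\mapsto\omega(\lambda_g)$.

\section{Coactions and Galois objects}

By a \emph{coaction} of $M$ on $N$ we mean an injective unital normal $*$-homomorphism $\alpha:N\rightarrow N\vNtimes M$ with $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$. The map $T_{\alpha}=(\id\otimes\varphi)\alpha$ is a normal faithful operator valued weight from $N$ to the algebra of coinvariants $N^{\alpha}$ \cite[Section 1]{Vae01}. An element $x\in N^+$ is \emph{integrable} if $T_{\alpha}(x)$ is bounded. The coaction is \emph{integrable} if $T_{\alpha}$ is semi-finite, and \emph{ergodic} if $N^{\alpha}=\C$.

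The crossed product $N\rtimes_{\alpha}M$ is generated by $\alpha(N)$ and $1\otimes\hat{M}'$. It carries the dual coaction $\hat{\alpha}$ of $\hat{M}'$, which acts by $\hat{\Delta}'$ on $\hat{M}'$ and has $\alpha(N)$ as its algebra of coinvariants. For integrable $\alpha$ there is a canonical surjective normal $*$-homomorphism \cite[Theorem 5.3]{Vae01}
\begin{equation}\label{EqPiRtimes}
\pi_{\rtimes}: N\rtimes_{\alpha}M\rightarrow J_N(N^{\alpha})'J_N,\qquad \pi_{\rtimes}(\alpha(x))=x.
\end{equation}

If $\alpha$ is ergodic and integrable, then $T_{\alpha}=\varphi_{\alpha}(\,\cdot\,)1$ for an nsf weight $\varphi_{\alpha}$ on $N$, with GNS-map $\Lambda_{\alpha}$. The formula
\begin{equation}\label{EqDefW}
(\omega\otimes\id)(\Ww^*)\Lambda_{\alpha}(x)=\Lambda((\omega\otimes\id)\alpha(x)),\qquad x\in\mathscr{N}_{\varphi_{\alpha}},\ \omega\in N_*,
\end{equation}
defines a coisometry $\Ww=\Ww_{\alpha}\in N\vNtimes B(L^2(M),L^2(N))$, which does not depend on the normalization of $\varphi$.

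\begin{Def} An ergodic and integrable coaction $(N,\alpha)$ is a \emph{Galois object} if $\Ww$ is unitary. It is \emph{$I$-factorial} if in addition $N$ is a type $I$-factor.
\end{Def}

For an ergodic and integrable coaction, unitarity of $\Ww$ is equivalent to faithfulness of $\pi_{\rtimes}$, and also to $N\rtimes_{\alpha}M$ being a type $I$-factor \cite[Theorem 3.1]{DeC11}. The next theorem collects results of \cite[Section 4]{DeC11}; see also \cite[Sections 2 and 3]{DeC16} and \cite[Section 2]{DeC18}.

\begin{Theorem}\label{TheoFacts} Let $(N,\alpha)$ be a Galois object for $M$.
\begin{enumerate}
\item One has
\begin{equation}\label{EqImpl}
\alpha(x)=\Ww^*(1\otimes x)\Ww,\qquad (\alpha\otimes\id)(\Ww)=\Ww_{13}W_{23}.
\end{equation}
\item The slices $(\id\otimes\omega)(\Ww)$ are dense in $N$, and the slices $(\omega\otimes\id)\alpha(x)$ span a dense subspace of $M$.
\item The faithful normal representation $\hat{\pi}'(x)=\hat{\pi}'_{\alpha}(x)=\pi_{\rtimes}(1\otimes x)$ of $\hat{M}'$ on $L^2(N)$ is the one defined by the standard implementation of $\alpha$. It satisfies
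\begin{gather}
\Ww(1\otimes x)=(1\otimes\hat{\pi}'(x))\Ww,\qquad J_N\hat{\pi}'(x)J_N=\hat{\pi}'(JxJ),\label{EqIntertw}\\
\Ww^*(\hat{\pi}'(JxJ)\otimes 1)\Ww=(\hat{\pi}'\otimes\id)\big((J\otimes\hat{J})\hat{\Delta}'(x)(J\otimes\hat{J})\big).\label{EqFirstLeg}
\end{gather}
\item Up to a scalar, there is exactly one nsf weight $\psi_{\alpha}$ on $N$ with $\psi_{\alpha}((\id\otimes\omega)\alpha(x))=\psi_{\alpha}(x)$ for all $x\in N^+$ and all normal states $\omega$.
\end{enumerate}
\end{Theorem}

We say that two coactions $\alpha,\gamma$ on $N$, of possibly different quantum group von Neumann algebras, \emph{commute} if $(\alpha\otimes\id)\gamma=\varsigma_{23}(\gamma\otimes\id)\alpha$. Every Galois object is a corner of a co-linking quantum groupoid, see \cite[Theorem 5.12]{Eno12} and \cite[Section 3]{DeC16}. We need the following two pieces of that structure.

\begin{Theorem}\label{TheoColink} Let $(N,\alpha)$ be a Galois object for $M$.
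\begin{enumerate}
\item There are a quantum group von Neumann algebra $P$, the \emph{reflection} of $M$ across $N$, and a coaction $\gamma$ of $P^{\cop}$ on $N$ such that $(N,\gamma)$ is a Galois object and $\gamma$ commutes with $\alpha$.
\item Put $\Vv=(J_N\otimes J_N)\Ww(J_N\otimes J)$. Then $\beta(x)=\Vv(1\otimes x)\Vv^*$ defines a $*$-homomorphism $\beta:M\rightarrow N'\vNtimes N$, the \emph{external comultiplication}, with
\begin{equation}\label{EqBeta}
(\beta\otimes\id)(W)=\Vv_{13}^*\Ww_{23},\qquad (\id\otimes\alpha)\beta=(\beta\otimes\id)\Delta.
\end{equation}
\end{enumerate}
\end{Theorem}

In the notation of \cite[Section 3]{DeC16}, we have identified $Q^{21}$ with $N'$ by the unitary $J_N\hat{J}^{21}$. Then $\Ww=W^{12;2}$, $\Vv^*=W^{21;2}$, $\beta=\Delta^{22;1}$ and $\gamma=\varsigma\Delta^{12;1}$. The identities \eqref{EqBeta} are a hybrid pentagon equation and a hybrid coassociativity relation.

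\section{The adjoint coaction}

Fix a Galois object $(N,\alpha)$ for $M$. We write $B=B(L^2(N))$ and
\[\theta(x)=\Ww^*(x\otimes 1)\Ww,\qquad x\in B.\]
By \eqref{EqIntertw}, $\theta$ takes values in $B\vNtimes\hat{M}$. Since \eqref{EqImpl} gives $\Ww_{12}W_{23}^*=\Ww_{23}^*\Ww_{12}\Ww_{13}$, it is a coaction of $\hat{M}$. Its restriction to $N$ is the \emph{adjoint coaction} $\Ad_{\alpha}$ of \cite{DeC16}. We also write
\[\alpha'(J_NxJ_N)=(J_N\otimes J)\alpha(x)(J_N\otimes J),\qquad x\in N,\]
for the coaction of $M'$ on $N'$ conjugate to $\alpha$.

\begin{Theorem}\label{TheoAdj} Let $(N,\alpha)$ be an arbitrary Galois object for $M$.
\begin{enumerate}
\item The algebra of coinvariants of $\Ad_{\alpha}$ is $Z(N)$.
\item Conjugation with $\Ww$ is an isomorphism
\[N\rtimes_{\Ad_{\alpha}}\hat{M}\cong N\vNtimes N'\]
which sends $\Ad_{\alpha}(x)$ to $x\otimes 1$ and the dual coaction to $\id\otimes\alpha'$.
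\item The $\sigma$-weakly closed span of the $\Ad_{\alpha}$-integrable elements is the atomic part of $N$, that is, the sum of those direct summands of $N$ which are type $I$-factors.
\end{enumerate}
\end{Theorem}

The second part rests on a density property, which will be used again in Section \ref{SecCleft}.

\begin{Lem}\label{LemDense} The set $(N\otimes 1)\Ww(1\otimes M')\Ww^*$ spans a dense subspace of $N\vNtimes N'$.
\end{Lem}

\begin{proof} By definition of $\beta$,
\begin{equation}\label{EqBetaJ}
\Ww(1\otimes JyJ)\Ww^*=(J_N\otimes J_N)\beta(y)(J_N\otimes J_N),\qquad y\in M.
\end{equation}
So we have to show that the closed span of $(N'\otimes 1)\beta(M)$ is all of $N'\vNtimes N$. It suffices that it contains $1\otimes N$. By \eqref{EqBeta} we have $\Ww_{23}=\Vv_{13}(\beta\otimes\id)(W)$. Hence, for an orthonormal basis $(\epsilon_i)$ of $L^2(M)$,
\[1\otimes(\id\otimes\omega_{\xi,\eta})(\Ww)=\sum_i\big((\id\otimes\omega_{\xi,\epsilon_i})(\Vv)\otimes 1\big)\,\beta\big((\id\otimes\omega_{\epsilon_i,\eta})(W)\big)\]
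with $\sigma$-weak convergence. Now use Theorem \ref{TheoFacts}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoAdj}] (1) An operator is $\theta$-coinvariant exactly when it commutes with all $(\id\otimes\omega)(\Ww)$. So $B^{\theta}=N'$ by Theorem \ref{TheoFacts}(2), and $N^{\Ad_{\alpha}}=N\cap N'$.

(2) The crossed product is generated by $\Ww^*(N\otimes 1)\Ww$ and $1\otimes M'$, so Lemma \ref{LemDense} gives the isomorphism. The transported dual coaction and $\id\otimes\alpha'$ are both trivial on $N\otimes 1$. They agree on $\Ww(1\otimes M')\Ww^*$ by \eqref{EqBetaJ} and the second identity in \eqref{EqBeta}.

(3) Consider the operator valued weight $T=T_{\theta}$ from $B$ to $N'$, whose restriction to $N$ is $T_{\Ad_{\alpha}}$. Put $\kappa(y)=\hat{\pi}'(J\hat{J}y\hat{J}J)$ for $y\in\hat{M}$. Then \eqref{EqFirstLeg} says that $\theta\kappa=(\kappa\otimes\id)\hat{\Delta}$, so $T(\kappa(y))=\hat{\varphi}(y)1$ for $y\in\hat{M}^+$. As $\kappa$ is unital and normal, $T$ is semi-finite.

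Let $c\in Z(N)$ be a projection for which $Nc$ is a type $I$-factor, and let $p$ be a minimal projection of $N'c$. Then $x\mapsto xp$ is an isomorphism $Nc\rightarrow pBp$. Take $y\in B^+$ with $T(y)$ bounded, and write $pyp=xp$ with $x\in(Nc)^+$. By (1) we have $T(x)=tc$ for some $t\in[0,+\infty]$, and
\[tp=pT(x)p=T(xp)=pT(y)p\]
is bounded. So $x$ is integrable. As $T$ is semi-finite, such $x$ span a dense subspace of $Nc$.

Conversely, let $x\in N^+$ be integrable, so that $T(x)\in Z(N)$. For $\varepsilon>0$ let $c$ be the spectral projection of $T(x)$ for $[\varepsilon,+\infty)$. Then
\[y\mapsto (T(x)c)^{-1}\,T(x^{1/2}yx^{1/2}),\qquad y\in (cBc)^+,\]
extends to a normal conditional expectation of $B(cL^2(N))$ onto $N'c$. The range of a normal conditional expectation on a type $I$-factor is atomic \cite{Tom59}. Hence $N'c$ and $Nc$ are atomic. Let $z$ be the unit of the atomic part of $N$. Since $\varepsilon$ was arbitrary, $T(x(1-z))=T(x)(1-z)=0$, and faithfulness of $T$ gives $x\in Nz$.
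\end{proof}

\begin{Cor}\label{CorIff} For a Galois object $(N,\alpha)$ the following are equivalent.
\begin{enumerate}
\item $N$ is a type $I$-factor.
\item $(N,\Ad_{\alpha})$ is a Galois object for $\hat{M}$.
\item $\Ad_{\alpha}$ is integrable and its representation \eqref{EqPiRtimes} is faithful.
\item $\Ad_{\alpha}$ is ergodic and has a non-zero integrable element.
\end{enumerate}
\end{Cor}

\begin{proof} Under (1), Theorem \ref{TheoAdj} shows that $\Ad_{\alpha}$ is ergodic and integrable, with a type $I$-factor as crossed product. This is (2), which implies (3). Under (3) we obtain an isomorphism $N\vNtimes N'\rightarrow Z(N)'$ with $x\otimes 1\mapsto x$. Comparing centers gives $Z(N)\vNtimes Z(N)=Z(N)\otimes 1$, so $Z(N)=\C$ and (4) holds. Finally, (4) says that $N$ is a factor with non-zero atomic part.
\end{proof}

\begin{Rem} For a factor $N$ of any type, $\alpha$ can still be recovered from $\Ad_{\alpha}$. By Theorem \ref{TheoAdj}(2), the relative commutant of $\Ad_{\alpha}(N)$ in the crossed product, with the dual coaction, is isomorphic to $(N',\alpha')$.
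\end{Rem}

\section{Triality for $I$-factorial Galois objects}

We now fix $N$ and let the quantum group vary.

\begin{Def} A \emph{Galois structure} on $N$ is a coaction $\alpha$, of some quantum group von Neumann algebra, for which $(N,\alpha)$ is a Galois object. Galois structures $\alpha_1,\alpha_2$ are \emph{equivalent} if $\alpha_2=(\id\otimes\phi)\alpha_1$ for an isomorphism $\phi$ of the coacting quantum group von Neumann algebras. We write $\Gal(N)$ for the set of equivalence classes.
\end{Def}

Note that we do not divide out automorphisms of $N$. The first lemma characterizes reflection intrinsically. Its last statement is the analytic form of Schauenburg's uniqueness theorem for bi-Galois objects \cite{Sch96}.

\begin{Lem}\label{LemRefl} Let $(N,\alpha)$ be a Galois object for $M$. There is a unitary $Y\in M\vNtimes B(L^2(N))$ such that
\begin{equation}\label{EqEigen}
(\alpha\otimes\id)(\Ww_{\gamma}^*)=(\Ww_{\gamma}^*)_{13}Y_{23}
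\end{equation}
for every Galois structure $\gamma$ commuting with $\alpha$. Up to equivalence there is exactly one such $\gamma$.
\end{Lem}

\begin{proof} Theorem \ref{TheoColink}(1) gives existence. Let $\gamma$ be any such structure, with $L$ coacting. For $\chi\in N_*$, $\omega\in M_*$ and $x\in N$ we have
\begin{equation}\label{EqCommSlice}
\big(((\chi\otimes\omega)\alpha)\otimes\id\big)\gamma(x)=(\chi\otimes\id)\gamma\big((\id\otimes\omega)\alpha(x)\big).
\end{equation}
Take $\chi,\omega$ to be states and $x$ positive, and apply $\varphi_L$. This shows that $\varphi_{\gamma}$ has the invariance property of Theorem \ref{TheoFacts}(4). After rescaling $\varphi_L$ we may therefore assume that $\varphi_{\gamma}=\psi_{\alpha}$. Let $\Gamma$ be the GNS-map of this weight. By the Schwarz inequality, its domain is stable under the maps $(\id\otimes\omega)\alpha$.

Now \eqref{EqDefW} and \eqref{EqCommSlice} show that the unitary $\tilde{Y}=(\Ww_{\gamma})_{13}(\alpha\otimes\id)(\Ww_{\gamma}^*)$ satisfies
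\[(\id\otimes\omega\otimes\id)(\tilde{Y})(\xi\otimes\Gamma(x))=\xi\otimes\Gamma((\id\otimes\omega)\alpha(x)),\qquad \xi\in L^2(N),\ x\in\mathscr{N}_{\psi_{\alpha}}.\]
Hence $\tilde{Y}=1\otimes Y$ with $Y$ independent of $\gamma$, which is \eqref{EqEigen}.

Let $\gamma_1,\gamma_2$ both commute with $\alpha$. By \eqref{EqEigen}, the first leg of $\Ww_{\gamma_2}^*\Ww_{\gamma_1}$ is $\alpha$-coinvariant. So this operator equals $1\otimes u$ for a unitary $u:L^2(L_1)\rightarrow L^2(L_2)$, and \eqref{EqImpl} gives $\gamma_2=(\id\otimes\Ad(u))\gamma_1$. By Theorem \ref{TheoFacts}(2), $\Ad(u)$ maps $L_1$ onto $L_2$. By the coaction property it intertwines the coproducts on the slices $(\chi\otimes\id)\gamma_1(x)$, hence on $L_1$.
\end{proof}

We denote the class of this $\gamma$ by $\sR[\alpha]$. Since commutation is a symmetric relation, $\sR$ is an involution of $\Gal(N)$.

If $N$ is a type $I$-factor, Corollary \ref{CorIff} allows us to put $\sA[\alpha]=[\Ad_{\alpha}]$. This is well defined. Indeed, if $u$ is the standard implementation of an equivalence $\phi$ from $\alpha_1$ to $\alpha_2$, then $\Ww_{\alpha_2}=\Ww_{\alpha_1}(1\otimes u^*)$, and $\Ad(u)$ is an isomorphism of the duals. The maps $\sR$ and $\sA$ are the two operations considered in \cite[Section 5]{DeC16}.

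\begin{Theorem}[Triality]\label{TheoTriality} Let $N$ be a type $I$-factor. Then
\[\sA^2=\sR^2=\id,\qquad \sA\sR\sA=\sR\sA\sR\]
on $\Gal(N)$. Thus $\sA$ and $\sR$ generate an action of $\mathfrak{S}_3$, and repeated application of them to a $I$-factorial Galois object gives at most six quantum group von Neumann algebras up to isomorphism.
\end{Theorem}

The relation $\sA^2=\id$ is De Commer's. It will follow, together with the braid relation, from a single exchange formula.

\begin{Lem}\label{LemExchange} Let $(N,\alpha)$ be a Galois object for $M$. Let $X\in N\vNtimes B(\Hsp_1,\Hsp_2)$ and $\hat{X}\in N\vNtimes B(\Ksp_1,\Ksp_2)$ be unitaries such that
\[(\alpha\otimes\id)(X)=X_{13}Y_{23},\qquad (\Ad_{\alpha}\otimes\id)(\hat{X})=\hat{X}_{13}\hat{Y}_{23}\]
for unitaries $Y\in M\vNtimes B(\Hsp_1)$ and $\hat{Y}\in\hat{M}\vNtimes B(\Ksp_1)$. Then on $L^2(N)\otimes L^2(M)\otimes\Hsp_1\otimes\Ksp_1$ we have
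\begin{equation}\label{EqExchange}
X_{13}\hat{X}_{14}=\hat{X}_{14}X_{13}\,\big(\hat{Y}_{24}Y_{23}\hat{Y}_{24}^*Y_{23}^*\big).
\end{equation}
\end{Lem}

\begin{proof} The hypotheses read
\[\Ww_{12}^*X_{23}\Ww_{12}=X_{13}Y_{23},\qquad \Ww_{12}^*\hat{X}_{14}\Ww_{12}=\hat{X}_{14}\hat{Y}_{24}.\]
Since $X_{23}\hat{X}_{14}=\hat{X}_{14}X_{23}$, the two right hand sides commute as well. Moving operators on disjoint legs past each other, we get $X_{13}\hat{X}_{14}Y_{23}\hat{Y}_{24}=\hat{X}_{14}X_{13}\hat{Y}_{24}Y_{23}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoTriality}] Let $\alpha$ be a Galois structure on $N$. First take $X=\Ww_{\alpha}$ and $\hat{X}=\Ww_{\Ad_{\alpha}}$, so that $Y=W$ and $\hat{Y}=\hat{W}$ by \eqref{EqImpl}. By the pentagon equation, the bracket in \eqref{EqExchange} equals $W_{42}^*W_{23}W_{42}W_{23}^*=W_{43}$. So $\hat{X}_{14}^*X_{13}\hat{X}_{14}=X_{13}W_{43}$, which after renumbering the legs says that
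\[(\Ad_{\Ad_{\alpha}}\otimes\id)(\Ww_{\alpha})=(\alpha\otimes\id)(\Ww_{\alpha}).\]
By Theorem \ref{TheoFacts}(2) we conclude that $\Ad_{\Ad_{\alpha}}=\alpha$.

Next, let $\gamma$ be a Galois structure commuting with $\alpha$, and $\mu$ one commuting with $\Ad_{\alpha}$. By \eqref{EqEigen}, applied to $\alpha$ and to $\Ad_{\alpha}$, we may take $X=\Ww_{\gamma}^*$ and $\hat{X}=\Ww_{\mu}^*$ in Lemma \ref{LemExchange}. The bracket in \eqref{EqExchange} acts trivially on the first leg. Hence for $x\in N$
\[X_{13}\hat{X}_{14}\,x_1\,\hat{X}_{14}^*X_{13}^*=\hat{X}_{14}X_{13}\,x_1\,X_{13}^*\hat{X}_{14}^*.\]
As $\Ad_{\gamma}(x)=X(x\otimes 1)X^*$ and $\Ad_{\mu}(x)=\hat{X}(x\otimes 1)\hat{X}^*$, this says that $\Ad_{\gamma}$ and $\Ad_{\mu}$ commute. Both are Galois structures, so Lemma \ref{LemRefl} gives
\[\sA\sR\sA[\alpha]=[\Ad_{\mu}]=\sR[\Ad_{\gamma}]=\sR\sA\sR[\alpha].\qedhere\]
\end{proof}

\begin{Cor}\label{CorSelfDual} Let $G$ be a locally compact group and $(N,\alpha)$ a $I$-factorial Galois object for $L^{\infty}(G)$. Then the reflection $P$ of $L^{\infty}(G)$ across $N$ is self-dual, $P\cong\hat{P}$.
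\end{Cor}

\begin{proof} The dual of $L^{\infty}(G)$ is cocommutative, so $\Ad_{\alpha}$ commutes with itself. This means that $\sR\sA[\alpha]=\sA[\alpha]$. Then $\sR\sA\sR[\alpha]=\sA\sR\sA[\alpha]=[\alpha]$, so $\sA$ fixes $\sR[\alpha]$. Hence $P^{\cop}$ is isomorphic to its dual $\hat{P}'\cong\hat{P}^{\cop}$.
\end{proof}

For finite $G$ this is the familiar self-duality of minimal triangular Hopf algebras, cf.~\cite{EG00}. For a class of subgroups of affine groups it was obtained in \cite{BGNT21}, by identifying the reflection with a bicrossed product.

\section{Cleft Galois objects}\label{SecCleft}

\begin{Def} A Galois object $(N,\alpha)$ for $M$ is \emph{cleft} if there is a unitary $X\in N\vNtimes\hat{M}$ with $(\alpha\otimes\id)(X)=X_{13}W_{23}$.
\end{Def}

By the characterization of cocycle crossed products in \cite[Section 1]{VVa03}, this holds exactly when $(N,\alpha)$ is isomorphic to the twisted von Neumann algebra $\hat{M}\ltimes_{\Omega}\C$ of a unitary $2$-cocycle $\Omega\in\hat{M}\vNtimes\hat{M}$, with its dual coaction.

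Fix a Galois object $(N,\alpha)$. Its \emph{linking algebra} $\hat{Q}$ is the commutant of the representation $\hat{\pi}'\oplus\id$ of $\hat{M}'$ on $L^2(N)\oplus L^2(M)$. Let $e,f\in\hat{Q}$ be the projections onto $L^2(N)$ and $L^2(M)$. Both have central support $1$, and $f\hat{Q}f=\hat{M}$. By \eqref{EqIntertw}, conjugation with $J_N\oplus J$ preserves $\hat{Q}$, and
\[\Ww\in N\vNtimes e\hat{Q}f,\qquad \Vv\in N'\vNtimes e\hat{Q}f.\]

The Galois object is cleft if and only if $e\sim f$ in $\hat{Q}$, that is, if and only if $L^2(N)\cong L^2(M)$ as $\hat{M}'$-modules. Indeed, a unitary intertwiner $u:L^2(M)\rightarrow L^2(N)$ gives $X=(1\otimes u^*)\Ww$. Conversely, given $X$, ergodicity forces $\Ww X^*=1\otimes u$, and $u$ is a unitary intertwiner.

\begin{Theorem}\label{TheoCleft} Let $(N,\alpha)$ be a Galois object for $M$.
\begin{enumerate}
\item If $M$ is coamenable, then $f\precsim e$.
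\item If the left invariant weight $\varphi$ of $M$ is a trace, then $e\precsim f$.
\end{enumerate}
If both conditions hold, then $(N,\alpha)$ is cleft. In particular, every Galois object for a locally compact group is cleft.
\end{Theorem}

For compact quantum groups, (1) amounts to the minimality of the classical dimension function in the coamenable case, see \cite[Section 2.7]{NT13}, and (2) is a form of the multiplicity bound of H{\o}egh-Krohn, Landstad and St{\o}rmer \cite{HLS81}. For discrete quantum groups, see \cite{DeC11b}. The next two lemmas adapt the compact arguments, with traces on $\hat{Q}$ taking the place of irreducible representations. Our traces need not be faithful.

\begin{Lem}\label{LemCoam} If $M$ is coamenable, then $\tau(f)\leq\tau(e)$ for every normal semi-finite trace $\tau$ on $\hat{Q}$.
\end{Lem}

\begin{proof} We may assume $\tau(e)<\infty$. Let $p\leq f$ be a projection with $\tau(p)<\infty$, and put $\omega=\tau(p\,\cdot\,p)\in\hat{M}_*$. We claim that
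\begin{equation}\label{EqChar}
\beta\big((\id\otimes\omega)(W)\big)=(\id\otimes\id\otimes\tau)\big(\Ww_{23}\,p_3\,\Vv_{13}^*\big).
\end{equation}
The right hand side makes sense and has norm at most $\tau(e)$, because $\Ww_{23}p_3\Vv_{13}^*$ is a contraction in $N'\vNtimes N\vNtimes e\hat{Q}e$. To check \eqref{EqChar}, apply a normal functional $\chi_1\otimes\chi_2$, and put $a=(\chi_1\otimes\id)(\Vv^*)$ and $b=(\chi_2\otimes\id)(\Ww)$. By \eqref{EqBeta} the left hand side gives $\tau(pabp)$, while the right hand side gives $\tau(bpa)$. These are equal by traciality.

As $\beta$ is isometric, \eqref{EqCoam} and \eqref{EqChar} give $\tau(p)=\omega(1)\leq\tau(e)$. Now take the supremum over $p$.
\end{proof}

Fix a unit vector $\xi\in L^2(N)$, and define
\begin{align*}
\Phi&:e\hat{Q}e\rightarrow f\hat{Q}f, & \Phi(y)&=(\omega_{\xi}\otimes\id)(\Ww^*(1\otimes y)\Ww),\\
\Psi&:f\hat{Q}f\rightarrow e\hat{Q}e, & \Psi(y)&=(\omega_{\xi}\otimes\id)(\Ww(1\otimes y)\Ww^*).
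\end{align*}
These maps are normal, unital, positive and $Z(\hat{Q})$-linear.

\begin{Lem}\label{LemTracial} If $\varphi$ is a trace, then $\tau(e)\leq\tau(f)$ for every normal semi-finite trace $\tau$ on $\hat{Q}$.
\end{Lem}

\begin{proof} Let $S=J_N\nabla^{1/2}$ be the closure of $\Lambda_{\alpha}(x)\mapsto\Lambda_{\alpha}(x^*)$, and write $w_{\omega}=(\omega\otimes\id)(\Ww^*)\in f\hat{Q}e$. Since $J\Lambda(y)=\Lambda(y^*)$, formula \eqref{EqDefW} gives
\begin{equation}\label{EqTomita}
Jw_{\omega}\eta=w_{\overline{\omega}}S\eta,
\end{equation}
first for $\eta\in\Lambda_{\alpha}(\mathscr{N}_{\varphi_{\alpha}}\cap\mathscr{N}_{\varphi_{\alpha}}^*)$ and then for all $\eta\in\mathscr{D}(S)$. Consider the right $\hat{M}$-modules
\[\mathscr{A}_{\pm}=\{a\in e\hat{Q}f\mid aL^2(M)\subseteq\mathscr{D}(\nabla^{\pm 1/2})\},\qquad \mathscr{A}_+=J_N\mathscr{A}_-J.\]
By \eqref{EqTomita}, each $w_{\omega}^*$ has range in $\mathscr{D}(S^*)=\mathscr{D}(\nabla^{-1/2})$. So $\mathscr{A}_-$ contains all $(\omega\otimes\id)(\Ww)$. For $a\in e\hat{Q}f$ and an orthonormal basis $(\epsilon_i)$ of $L^2(N)$, unitarity of $\Ww$ gives
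\[a=\sum_i(\omega_{\xi,\epsilon_i}\otimes\id)(\Ww)\,\big((\omega_{\epsilon_i,\xi}\otimes\id)(\Ww^*)\,a\big).\]
Hence $\mathscr{A}_-$ and $\mathscr{A}_+$ are $\sigma$-weakly dense in $e\hat{Q}f$. Being convex, they are $\sigma$-strong$^*$ dense.

Call $\zeta\in L^2(M)$ \emph{tracial} if $\hat{J}y\zeta=y^*\zeta$ for all $y\in\hat{M}$. For such $\zeta$ and $a\in\mathscr{A}_+$ we have $w_{\omega}a\in\hat{M}$, so by \eqref{EqTomita}
\[a^*w_{\omega}^*\zeta=\hat{J}w_{\omega}a\zeta=\hat{J}Jw_{\overline{\omega}}Sa\zeta.\]
As $\omega$ is arbitrary, this means that
\[(1\otimes a^*)\Ww(\xi\otimes\zeta)=(1\otimes\hat{J}J)\Ww^*(\xi\otimes Sa\zeta).\]
Taking norms, we find
\begin{equation}\label{EqNorm}
\|\nabla^{1/2}a\zeta\|^2=\omega_{\zeta}(\Phi(aa^*)),\qquad a\in\mathscr{A}_+.
\end{equation}

We may assume $\tau(f)<\infty$. Let $\zeta$ be the vector in the positive cone of $\hat{M}$ which represents $\tau|_{\hat{M}}$. It is fixed by $u\hat{J}u\hat{J}$ for all unitaries $u\in\hat{M}$, so it is tracial. Since $J$ commutes with $\hat{J}$ and normalizes $\hat{M}$, the vector $J\zeta$ is tracial too. Define normal positive functionals on $e\hat{Q}e$ by
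\[\rho_+(y)=\omega_{\zeta}(\Phi(y)),\qquad \rho_-(y)=\omega_{J\zeta}(\Phi(J_Ny^*J_N)).\]
Then $\rho_{\pm}(e)=\tau(f)$. For $b\in\mathscr{A}_-$, formula \eqref{EqNorm} applied to $J_NbJ$ and $J\zeta$ gives $\|\nabla^{-1/2}b\zeta\|^2=\rho_-(bb^*)$. So for $a\in\mathscr{A}_+$ and $b\in\mathscr{A}_-$
\[|\tau(b^*a)|=|\langle\nabla^{-1/2}b\zeta,\nabla^{1/2}a\zeta\rangle|\leq\tfrac{1}{2}\big(\rho_+(aa^*)+\rho_-(bb^*)\big).\]
The outer terms are $\sigma$-strong$^*$ continuous in $a$ and in $b$, so the inequality between them holds for all $a,b\in e\hat{Q}f$.

Since $f$ has central support $1$, there are partial isometries $a_i\in e\hat{Q}f$ with $\sum_ia_ia_i^*=e$. We conclude that
\[\tau(e)=\sum_i\tau(a_i^*a_i)\leq\tfrac{1}{2}(\rho_+(e)+\rho_-(e))=\tau(f).\qedhere\]
\end{proof}

The last lemma handles the part of $\hat{Q}$ which traces do not see. It holds for every $M$. When $L^2(N)$ and $L^2(M)$ are separable, it is immediate from the comparison theory of projections, for which we refer to \cite[Chapter V]{Tak79}.

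\begin{Lem}\label{LemInf} Let $\{p,q\}=\{e,f\}$, and let $z\in\hat{Q}$ be a central projection with $zq$ properly infinite. Then $zp\precsim zq$.
\end{Lem}

\begin{proof} We first show that $\Phi$ and $\Psi$ are faithful. Let $s\in N$ be the projection onto the closure of $N'\xi$.

If $\Phi(y^*y)=0$, then $(1\otimes y)\Ww(s\otimes 1)=0$. It follows that $(1\otimes y)\,x\,\Ww(s\otimes 1)=0$ for $x\in(N\otimes 1)\Ww(1\otimes M')\Ww^*$, and so for $x\in 1\otimes N'$ by Lemma \ref{LemDense}. Let $r\in N$ be the projection onto the closed span of $N'y^*L^2(N)$. Then $(1\otimes r)\Ww(s\otimes 1)=0$, so $\alpha(r)(s\otimes 1)=0$. Hence $\varphi_{\alpha}(r)=\varphi((\omega_{\xi}\otimes\id)\alpha(r))=0$, and $y=0$.

If $\Psi(y^*y)=0$, then $(1\otimes y)\Ww^*(s\otimes 1)=0$, so $(1\otimes y)\Ad_{\alpha}(s)=0$. Choose a normal state $\chi$ with $b=(\chi\otimes\id)\Ad_{\alpha}(s)\neq 0$. The coaction property gives $(1\otimes y)\hat{\Delta}(b)=0$. If $y\neq 0$, take a unit vector $\eta$ in the range of $y^*$. Then $\hat{\psi}(b)=\hat{\psi}((\id\otimes\omega_{\eta})\hat{\Delta}(b))=0$, a contradiction.

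By a maximality argument, it is enough to prove the lemma after replacing $z$ by some non-zero central subprojection. So we may assume that $zq\sim\sum_{i\in I}q_i$, with $I$ infinite and the $q_i$ mutually orthogonal, equivalent and $\sigma$-finite. (Take a maximal infinite family of this kind under $zq$, and apply the comparison theorem to the remainder and one of the $q_i$.) Each $q_i$ has central support $z$, so $zp=\sum_{k\in K}p_k$ with $0\neq p_k\precsim q_i$.

The algebra $zq\hat{Q}q$ has a jointly faithful family of $|I|$ normal states. Composing with $\Phi$ or $\Psi$, we get such a family on $zp\hat{Q}p$. Each state is non-zero on at most countably many $p_k$. So $|K|\leq|I|$, and $zp\precsim zq$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoCleft}] Put $(p,q)=(f,e)$ in case (1) and $(p,q)=(e,f)$ in case (2). By Lemmas \ref{LemCoam} and \ref{LemTracial}, $\tau(p)\leq\tau(q)$ for all normal semi-finite traces $\tau$. We want to show that $p\precsim q$. By Lemma \ref{LemInf} and the comparison theorem, it suffices to treat a central summand $\hat{Q}z$ in which $zq$ is finite and $zq\sim p_0\leq zp$.

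Suppose $r=zp-p_0\neq 0$. Some non-zero subprojection of $r$ is equivalent to a projection $r'\leq zq$. Choose a finite normal trace on $zq\hat{Q}q$ which is non-zero on $r'$, and extend it to a normal semi-finite trace $\tau$ on $\hat{Q}$ with $\tau(1-z)=0$. Then $\tau(p)=\tau(q)+\tau(r)>\tau(q)$, a contradiction. So $zp\sim zq$, and (1) and (2) follow.

If both hold, then $e\sim f$ by the Schr\"oder--Bernstein theorem for projections. Both hypotheses are satisfied by $M=L^{\infty}(G)$.
\end{proof}

Let $G$ be a second countable locally compact group. As in \cite{BGNT21}, let $H^2(\hat{G};\T)$ be the set of cohomology classes of unitary $2$-cocycles in $W^*(G)\vNtimes W^*(G)$, and let $H^2(G;\T)$ be the Borel cohomology of $G$. A subscript $\mathrm{I}$ selects the classes whose twisted von Neumann algebra is a type $I$-factor.

\begin{Cor}\label{CorBGNT} Let $G$ be a second countable locally compact group.
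\begin{enumerate}
\item The Galois objects for $L^{\infty}(G)$ are classified up to isomorphism by $H^2(\hat{G};\T)$.
\item The map $H^2_{\mathrm{I}}(\hat{G};\T)\rightarrow H^2_{\mathrm{I}}(G;\T)$ of \cite[Corollary 2.8]{BGNT21} is a bijection.
\item If $W^*(G;\omega)$ is a type $I$-factor and $\pi$ is the corresponding irreducible $\omega$-representation, then $\pi\otimes\overline{\pi}$ is unitarily equivalent to the regular representation of $G$.
\end{enumerate}
\end{Cor}

\begin{proof} Two dual cocycles give isomorphic Galois objects if and only if they are cohomologous \cite[Proposition 2.7]{BGNT21}, so (1) follows from Theorem \ref{TheoCleft}. By \cite[Theorem 2.4]{BGNT21}, sending $(B(\Hsp),\Ad\,\pi)$ to the cocycle class of $\pi$ is a bijection from the isomorphism classes of $I$-factorial Galois objects onto $H^2_{\mathrm{I}}(G;\T)$. The map in (2) is its restriction to the cleft objects, and these are now all objects. Finally, the standard implementation of $\Ad\,\pi$ is $\pi\otimes\overline{\pi}$, so (3) is the statement $e\sim f$.
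\end{proof}

\section{Examples: Heisenberg doubles}

The tensor product of two Galois objects is a Galois object for the tensor product quantum group, and by \eqref{EqDefW} its Galois unitary is the tensor product of the two Galois unitaries. Hence $\hat{\pi}'$ and $\sA$ are compatible with tensor products. By Lemma \ref{LemRefl}, so is $\sR$.

\begin{Prop}\label{PropSix} There is a finite-dimensional $I$-factorial Galois object whose $\mathfrak{S}_3$-orbit involves six pairwise non-isomorphic quantum group von Neumann algebras.
\end{Prop}

\begin{proof} For a Galois structure $\mu$ with $K$ coacting, put $d(\mu)=(\dim Z(K),\dim Z(\hat{K}))$. This pair is multiplicative under tensor products, and $\sA$ interchanges its entries.

Let $G$ be the non-abelian group of order six and $M=C(G)$. Let $\alpha$ be the Heisenberg double of $M$, a Galois structure on $B(L^2(M))$ for $\hat{M}\vNtimes M$. By \cite[Section 6]{DeC16}, the class $\sA[\alpha]$ is obtained from $[\alpha]$ by an automorphism of $B(L^2(M))$, and the reflection is the Drinfeld double of $M$. The Drinfeld double has as underlying algebra the crossed product of $C(G)$ by the conjugation action, with $3+2+3=8$ simple summands. Its dual has underlying algebra $M\vNtimes\hat{M}$, with $6\cdot 3=18$ simple summands. Omitting the square brackets, we find
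\begin{gather*}
d(\alpha)=d(\sA\alpha)=(18,18),\qquad d(\sR\alpha)=d(\sR\sA\alpha)=(8,18),\\
d(\sA\sR\alpha)=d(\sA\sR\sA\alpha)=(18,8).
\end{gather*}
Take $\mu=\alpha\otimes\sR\alpha\otimes\sR\alpha$. Then $d(g\mu)=18^3\,((4/9)^i,(4/9)^j)$, where by Theorem \ref{TheoTriality} the exponents are
\[\begin{array}{c|cccccc} g&\id&\sA&\sR&\sA\sR&\sR\sA&\sA\sR\sA\\ \hline (i,j)&(2,0)&(0,2)&(1,0)&(0,1)&(1,2)&(2,1)\end{array}\]
These six pairs are distinct.
\end{proof}

To obtain non-cleft examples we twist the Heisenberg double. Let $\alpha$ and $\gamma$ be commuting Galois structures on an arbitrary $N$, with $M$ and $L$ coacting. Put $\widetilde{N}=N\rtimes_{\alpha}M$, a type $I$-factor, and view $N$ and $\hat{M}'$ as subalgebras of it. The map $\varsigma_{23}(\gamma\otimes\id)$ restricts to a coaction $\widetilde{\gamma}$ of $L$ on $\widetilde{N}$, which extends $\gamma$ and is trivial on $\hat{M}'$. On generators one sees that it commutes with $\hat{\alpha}$. So $\widetilde{\alpha}=(\widetilde{\gamma}\otimes\id)\hat{\alpha}$ is a coaction of $L\vNtimes\hat{M}'$, with
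\[\widetilde{\alpha}(yx)=\hat{\Delta}'(y)_{13}\,\gamma(x)_{12},\qquad x\in N,\ y\in\hat{M}'.\]

\begin{Prop}\label{PropTwisted} The pair $(\widetilde{N},\widetilde{\alpha})$ is a $I$-factorial Galois object for $L\vNtimes\hat{M}'$. The associated representation of $\hat{L}'\vNtimes M'$ is $\hat{\pi}'_{\gamma}\otimes\id$ on $L^2(N)\otimes L^2(M)$.
\end{Prop}

\begin{proof} An $\widetilde{\alpha}$-coinvariant element is coinvariant for $\hat{\alpha}$ and for $\widetilde{\gamma}$, so it lies in $N^{\gamma}=\C$. The weight $\varphi_{\widetilde{\alpha}}=\varphi_{\gamma}\circ T_{\hat{\alpha}}$ is the dual weight of $\varphi_{\gamma}$. By \cite[Section 3]{Vae01} it is semi-finite, and it has a GNS-map into $L^2(N)\otimes L^2(M)$ with
\[yx\mapsto\Lambda_{\gamma}(x)\otimes\hat{\Lambda}'(y),\qquad x\in\mathscr{N}_{\varphi_{\gamma}},\ y\in\mathscr{N}_{\hat{\varphi}'}.\]
For $\eta\in L^2(\widetilde{N})$ and such $x,y$, formula \eqref{EqDefW} gives
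\begin{align*}
\Ww_{\widetilde{\alpha}}^*(\eta\otimes\Lambda_{\gamma}(x)\otimes\hat{\Lambda}'(y))&=(\id\otimes\Lambda_L\otimes\hat{\Lambda}')\big(\hat{\Delta}'(y)_{13}\gamma(x)_{12}\big)\eta\\
&=V_{13}^*(\Ww_{\gamma}^*)_{12}(\eta\otimes\Lambda_{\gamma}(x)\otimes\hat{\Lambda}'(y)),
\end{align*}
where the first legs of $V$ and $\Ww_{\gamma}$ are placed in $\widetilde{N}$. So $\Ww_{\widetilde{\alpha}}=(\Ww_{\gamma})_{12}V_{13}$ is unitary. The second leg of $V$ commutes with $M'$, and the last statement follows from \eqref{EqIntertw}.
\end{proof}

\begin{Theorem}\label{TheoCounter} There is a cleft $I$-factorial Galois object whose adjoint is not cleft.
\end{Theorem}

\begin{proof} Let $-1<q<0$ with $q+q^{-1}=-3$. By \cite{BDV06}, the compact quantum groups $SU_q(2)$ and $O_3^+$ are monoidally equivalent. The von Neumann algebra $N$ of their link algebra carries commuting ergodic coactions of full quantum multiplicity, that is, commuting Galois structures \cite{DeC11b}. Call them $\gamma$ for $L=L^{\infty}(SU_q(2))$ and $\alpha$ for $M=L^{\infty}(O_3^+)^{\cop}$. The two-dimensional irreducible representation of $SU_q(2)$ has multiplicity $3$ in $N$. So a minimal projection $p$ in the corresponding block of $\hat{L}'$ has rank $2$ on $L^2(L)$, whereas $\hat{\pi}'_{\gamma}(p)$ has rank $3$. The algebra $M$ is finite, since the Haar state of $O_3^+$ is a trace.

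Let $G=\R^{\times}\ltimes\R$ be the $ax+b$ group. Then $M_1=W^*(G)$ is an infinite-dimensional type $I$-factor, so its coproduct $\Delta_1$ makes it a $I$-factorial Galois object for itself. Consider the Galois structure $\mu=\widetilde{\alpha}\otimes\Delta_1$ on the type $I$-factor $\widetilde{N}\vNtimes M_1$. Since $\Ad_{\Ad_{\mu}}=\mu$, it suffices to show that $\Ad_{\mu}$ is cleft and that $\mu$ is not.

The coaction $\Ad_{\Delta_1}$ is a Galois structure for $L^{\infty}(G)$. It is cleft by Theorem \ref{TheoCleft}, so both diagonal corners of its linking algebra are isomorphic to $W^*(G)$. Both diagonal corners of the linking algebra of $\Ad_{\mu}=\Ad_{\widetilde{\alpha}}\otimes\Ad_{\Delta_1}$ thus have $W^*(G)$ as a tensor factor, and are properly infinite. By Lemma \ref{LemInf}, $\Ad_{\mu}$ is cleft.

Suppose that $\mu$ were cleft. The finite von Neumann algebra $C=M'\vNtimes L^{\infty}(G)$ is in standard form on $\Ksp=L^2(M)\otimes L^2(G)$. By Proposition \ref{PropTwisted}, the $\hat{L}'\vNtimes C$-modules $L^2(N)\otimes\Ksp$ and $L^2(L)\otimes\Ksp$ would be isomorphic. Cutting down by $p$ would give $\C^3\otimes\Ksp\cong\C^2\otimes\Ksp$ as $C$-modules. This is impossible, as $C'$ is finite.
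\end{proof}

\begin{Rem} The same algebra $N$ shows that neither hypothesis in Theorem \ref{TheoCleft} suffices for cleftness on its own. The quantum group $SU_q(2)$ is coamenable, and $(N,\gamma)$ is not cleft. The Haar state of $O_3^+$ is a trace, and $(N,\alpha)$ is not cleft, since the three-dimensional fundamental representation has multiplicity $2$ in $N$.
\end{Rem}

\end{document}
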